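\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\sv}{\mathsf v}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Finite-time collapse of a cooling granular gas\\ with viscosity and heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dilute gas of inelastic grains gathers into clusters as it cools. Linear theory detects this instability, but cannot tell whether the density stays finite. We consider the Navier--Stokes equations of such a gas in dimension $d\ge2$, with arbitrary positive coefficients of viscosity and heat conduction. We prove that smooth, compactly supported perturbations of the uniform state, as small as one wishes in any Sobolev norm, can produce infinite density in finite time. At the singular point the density grows like $(t_*-t)^{-d}$ and the temperature vanishes like $(t_*-t)^{2d-2}$. Radial solutions approach a focusing self-similar state, whose temperature is determined by a heteroclinic orbit of a planar system. This establishes the thermal collapse predicted by Kolvin, Livne and Meerson \cite{KLM}.
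\end{abstract}

\maketitle

\section{Introduction}

A gas of grains that lose energy in collisions does not remain uniform. Denser regions cool faster, lose pressure and draw in more material. This clustering instability \cite{GZ,Mc} is a basic feature of granular gases (see \cite{BP}). Its onset is explained by linearization. Whether the density remains finite afterwards is a nonlinear question.

We study this question for the Navier--Stokes equations of a dilute gas of inelastic hard spheres \cite{BDKS,BP},
\begin{equation}\label{gas}
\begin{aligned}
&\rho_t+\dv(\rho v)=0,\\
&\rho D_tv+\nabla(\rho T)=\dv\big(\mu\sqrt T\,S(\nabla v)\big),\\
&\tfrac d2\rho D_tT+\rho T\dv v=\dv\big(\kappa\sqrt T\,(\nabla T+2\gamma T\nabla\log\rho)\big)
+\tfrac\mu2\sqrt T\,|S(\nabla v)|^2-d\,\rho^2T^{3/2}.
\end{aligned}
\end{equation}
Here $\rho$ is the density, $v$ the velocity, $T$ the temperature, $D_t=\partial_t+v\cdot\nabla$, and $S(G)=G+G^\top-\frac2d(\tr G)I$. The last term describes collisional cooling, and its coefficient is normalized by the choice of units. The constants $\mu,\kappa>0$ and $\gamma\in\R$ depend on the restitution coefficient. We allow any values.

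Much is known when $\mu=\kappa=0$. Fouxon, Meerson, Assaf and Livne \cite{FMAL} found exact one-dimensional solutions whose density blows up, and Rozanova \cite{Ro} proved loss of smoothness in any dimension. The inviscid theory does not decide the matter, because diffusion acts on the small scales where a singularity would form. Indeed, asymptotic analysis of slow channel flows shows heat conduction arresting the blow-up \cite{MFV}. Kolvin, Livne and Meerson \cite{KLM} then argued, by formal analysis and computation, that in more than one dimension neither viscosity nor heat conduction can arrest it, and they derived scaling laws for the collapse. We know of no proof of this for bounded data. The implosions of viscous compressible flow constructed in \cite{MRRS,CGSS} concern barotropic fluids with constant viscosity and require large data.

The system \eqref{gas} has the uniform cooling solution
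\begin{equation}\label{haff}
\rho=1,\qquad v=0,\qquad \sqrt T=\theta_s(t):=\frac1{1+t},
\end{equation}
known as Haff's law \cite{Ha}. We address two questions:
\begin{itemize}
\item[(i)] Can a smooth, localized perturbation of \eqref{haff} reach infinite density in finite time?
\item[(ii)] If so, what structure does the solution have near the singularity?
\end{itemize}
Theorem \ref{main} gives the following answers for every $d\ge2$, on the whole space and in large periodic boxes.
\begin{itemize}
\item[(a)] Collapse occurs for explicit data, arbitrarily close to \eqref{haff} in any Sobolev norm. This contrasts with an ordinary gas, for which small perturbations of equilibrium give global solutions \cite{MN}. The collapse is stable among data with the symmetry of a cube. Without symmetry it occurs after finitely many parameters are adjusted.
\item[(b)] With $\tau=t_*-t$ and $x$ measured from the collapsing particle,
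\[
\rho\asymp(\tau+|x|^{2/3})^{-d},\qquad T\asymp(\tau+|x|^{2/3})^{2d-2}
\]
near the singularity. Radial solutions are asymptotically self-similar, and $\tau\rho\sqrt T\to d$ at the center.
\end{itemize}

Two of our devices come from the work of Katsaounis, Olivier and Tzavaras \cite{KOT} on shear bands (see also \cite{LKT}). They measure a solution relative to a time-dependent uniform state, in a rescaled time. They observe, for the linearized problem, that diffusion leaves the instability in place but makes its rate bounded independently of the frequency. They then obtain the nonlinear outcome as a focusing self-similar solution, by turning a singular profile equation into a planar autonomous system. We use the first idea for the local theory and the third for the radial temperature profile. The second one resembles the nonlinear estimate that carries the proof: in suitably scaled norms, the $k$-th derivatives of the solution grow at a rate that is \emph{independent of $k$}. For $k$ large, interpolation then shows that pressure and diffusion are negligible up to the time of collapse.

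The idea that a cold granular gas moves by inertia appears in \cite{BCDR,ELM}, and the cubic profile of a focusing free flow is classical \cite{EF}. We claim no priority for the scaling exponents. Combining estimates along particle paths with one high-order energy estimate is a device from the theory of shock formation; see \cite{BSV}, and \cite{OP} for dissipative perturbations.

Section \ref{secmodel} introduces the data and the Lagrangian form of the equations. The self-similar state is constructed in section \ref{secaux}. Section \ref{sechigh} contains the estimate for high derivatives, and section \ref{seclow} the estimates along particle paths. The main theorem is stated and proved in section \ref{secmain}.

\section{Modeling of clustering -- Relative perturbations}\label{secmodel}

\subsection{Perturbations of uniform cooling}
Let
\[
\theta=\sqrt T,\qquad h=\log\theta+\gamma\log\rho,\qquad Z=\rho\theta .
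\]
The quantity $Z$ is the collision frequency. The system \eqref{gas} is the case $\eps=1$ of
\begin{equation}\label{sys}
\begin{aligned}
D_t\log\rho&=-\dv v,\\
\rho D_tv&=\eps^2\dv\big(\mu\theta S(\nabla v)-\rho\theta^2I\big),\\
D_t\log\theta&=-\frac1d\dv v+\frac{\mu|S(\nabla v)|^2}{2dZ}-Z+\frac{2\kappa\eps^2}{d\rho\theta^2}\dv(\theta^3\nabla h).
\end{aligned}
\end{equation}
For the relative perturbation $(\log\rho,\,v/\theta_s,\,h-\log\theta_s)$, in the time $\log(1+t)$, the system is autonomous and has $0$ as an equilibrium. It consists of a transport equation for $\log\rho$ and a symmetric, strongly parabolic system for the other unknowns. The choice of $h$ removes the second derivatives of $\rho$, so the remaining terms involve only the unknowns and their first derivatives.

Such systems have a unique solution in $H^n$, $n\ge[d/2]+2$, on a time interval that depends only on the norm of the data \cite{VH,Ka}. The usual energy estimate $\frac d{dt}\|U\|_{H^n}^2\le C_n(\|U\|_{W^{2,\infty}})\|U\|_{H^n}^2$ and its analogue for differences then give the following standard statement, on $\R^d$ or on a torus.

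\begin{proposition}\label{local}
Suppose that $(\log\rho,v,\log T)$ belongs initially to $H^n$ for all $n$. Then \eqref{gas} has a unique maximal solution on an interval $[0,t_*)$, with $U=(\log\rho,v,h-\log\theta_s)\in C^1([0,t_*);H^n)$ for all $n$. On compact subintervals it depends continuously on the data. If $t_*<\infty$, then $\|U(t)\|_{W^{2,\infty}}$ is unbounded.
\end{proposition}

\subsection{Long waves and a change of scales}
Let $\Omega$ be $\R^d$ or $\R^d/2\pi\mathbb Z^d$, and let $r(a)=\min\{1,\operatorname{dist}_\Omega(a,0)\}$. Functions on the torus are regarded as periodic functions on $\R^d$.

We call a smooth triple $(\rho_1,u_0,\theta_1)$ \emph{admissible} if two conditions hold. First, it has compact support when $\Omega=\R^d$, and $\int_\Omega\rho_1=0$ when $\Omega$ is the torus. Second, for some $c_0>0$, all $a$ and all unit vectors $e$,
\begin{equation}\label{H}
\nabla u_0(0)=-I,\qquad\nabla^2u_0(0)=0,\qquad e\cdot\big(I+\nabla u_0(a)\big)e\ge c_0\,r(a)^2 .\tag{H}
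\end{equation}
The triple is \emph{symmetric} if $\rho_1(Oa)=\rho_1(a)$, $\theta_1(Oa)=\theta_1(a)$ and $u_0(Oa)=Ou_0(a)$ for every signed permutation matrix $O$. It is \emph{radial} if $\Omega=\R^d$ and this holds for every orthogonal $O$. An example is
\begin{equation}\label{example}
\rho_1=\theta_1=0,\qquad u_0(a)=-f(|a|^2)\,a,
\end{equation}
where $f$ is smooth and nonincreasing, $f(0)=1$, $f'(0)<0$, and $f=0$ on $[1,\infty)$.

Fix $N\ge2$ and let $\eps^N\le\delta\le\eps^2$. On $\eps^{-1}\Omega$ we take the data
\begin{equation}\label{data}
\rho=1+\delta\rho_1(\eps x),\qquad v=\frac\delta\eps\,(u_0+u_1)(\eps x),\qquad\sqrt T=1+\delta\theta_1(\eps x).
\end{equation}
The correction $u_1$ is zero for symmetric triples. In general
\begin{equation}\label{corr}
u_1=\chi_0\,\pi,\qquad \pi\text{ a vector polynomial of degree}\le2,\quad\pi(0)=0,\quad|\pi|\le C\eps^{5/4}.
\end{equation}
Here $\chi_0$ is a fixed smooth cut-off, supported in the unit ball and equal to $1$ near $0$, and $|\pi|$ is the norm of the coefficients.

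In the variables $\eps x$, $\delta t$, $\eps v/\delta$, $\theta/\delta$, the problem becomes \eqref{sys} on $\Omega$ with the data
\[
\rho=1+\delta\rho_1,\qquad v=u_0+u_1,\qquad\theta=\delta^{-1}(1+\delta\theta_1).
\]
We use these variables, with unchanged names, everywhere except in the statement of Theorem \ref{main} and in Remark \ref{rem}.

\subsection{Lagrangian form and its scaling}
We choose particle labels $a$ that carry unit density, by Moser's construction \cite{Mo}. Let $w_0=\nabla\Delta^{-1}\rho_1$, which is bounded with all its derivatives. Let $X^s$ be the flow of $-\delta w_0/(1+s\delta\rho_1)$, with $X^0=\mathrm{id}$. Then $(1+s\delta\rho_1(X^s))\det\nabla X^s$ does not depend on $s$. Define the motion $X(a,t)$ by $X_t=v(X,t)$ and $X(\cdot,0)=X^1$. This map inherits the symmetries of the data, and
\begin{equation}\label{init}
\|X(\cdot,0)-\mathrm{id}\|_{C^j}\le C_j\delta\qquad\text{for all }j .
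\end{equation}

From now on all fields are functions of $(a,t)$. The symbols $\nabla$ and $\dv$ refer to $a$, and Eulerian derivatives carry the index $x$. Put
\[
F=\nabla X,\qquad A=F^{-1},\qquad J=\det F,\qquad P=\nabla v .
\]
Then $\rho=1/J$, $\theta=e^hJ^\gamma$ and $\nabla_xv=PA$. By the Piola identity, \eqref{sys} becomes
\begin{equation}\label{lag}
F_t=\nabla v,\qquad v_t=\eps^2\dv\Pi,\qquad h_t=\Phi+\eps^2g,\qquad g:=\dv Q+\Psi,
\end{equation}
where
\begin{equation}\label{flux}
\begin{aligned}
\Pi&=\big(\mu J\theta\,S(PA)-\theta^2I\big)A^\top,&
\Phi&=-\big(\gamma+\tfrac1d\big)\tr(PA)+\frac{\mu J|S(PA)|^2}{2d\theta}-\frac\theta J,\\
Q&=\tfrac{2\kappa}d\,J\theta\,AA^\top\nabla h,&
\Psi&=2\,Q\cdot\nabla\log\theta .
\end{aligned}
\end{equation}
The collision frequency satisfies
\begin{equation}\label{Z}
(\log Z)_t=\alpha+\frac\sigma Z-Z+\eps^2g,\qquad
\alpha=-\big(1+\tfrac1d\big)\frac{J_t}J,\qquad\sigma=\frac\mu{2d}|S(PA)|^2 ,
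\end{equation}
and $J_t/J=\tr(PA)$.

The functions \eqref{flux} are homogeneous. Given constants $\lambda_0,\omega>0$ and a point $a_0$, set
\begin{equation}\label{hat}
a=a_0+\sqrt{\lambda_0}\,\zeta,\quad\hat F=\frac F{\lambda_0},\quad\hat P=\omega P,\quad
\hat\theta=\omega\lambda_0^{1-d}\theta,\quad\hat h=\log\hat\theta-\gamma\log\det\hat F .
\end{equation}
Then $\hat h-h$ is constant. If $\hat\Pi,\hat\Phi,\hat Q,\hat\Psi$ are formed from the new fields, with derivatives in $\zeta$, we have
\begin{equation}\label{scal}
\Pi=\frac{\lambda_0^{2d-3}}{\omega^2}\hat\Pi,\qquad
\Phi=\frac{\hat\Phi}{\omega\lambda_0},\qquad
Q=\frac{\lambda_0^{2d-7/2}}\omega\hat Q,\qquad
\Psi=\frac{\lambda_0^{2d-4}}\omega\hat\Psi .
\end{equation}
On the time scale $\omega\lambda_0$, this replaces $\eps^2$ in \eqref{lag} by $\eps^2\lambda_0^{2d-3}$. For $d\ge2$ the exponent is positive, so pressure and diffusion weaken as the flow focuses. This is the reason for the restriction on the dimension.

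\section{The auxiliary problem}\label{secaux}

In this section $\eps=0$, so the particles move freely. For $b_1,b_3>0$ and $\tau=t_*-t$, consider the focusing motion
\begin{equation}\label{free}
X_*=(b_1\tau+b_3|a|^2)\,a,\qquad v_*=-b_1a .
\end{equation}
Introduce
\[
y=\sqrt{\frac{b_3}{b_1\tau}}\;a,\qquad\lambda_*=\tau(1+|y|^2),\qquad p=\frac{|y|^2}{1+|y|^2}.
\]
At fixed $a$ we have $\partial_t\lambda_*=-1$ and $p_t=p/\lambda_*$. With $e=a/|a|$,
\[
F_*=b_1\lambda_*(I+2p\,e\otimes e),\qquad\nabla_xv_*=-\lambda_*^{-1}(I+2p\,e\otimes e)^{-1}.
\]
The coefficients in \eqref{Z} are therefore $\alpha_*=\bar\alpha(p)/\lambda_*$ and $\sigma_*=\bar\sigma(p)/\lambda_*^2$, where
\[
\bar\alpha(p)=\frac{d+1}d\Big(d-1+\frac1{1+2p}\Big),\qquad
\bar\sigma(p)=\frac{8\mu(d-1)\,p^2}{d^2(1+2p)^2}.
\]
The function $Z_*=q(p)/\lambda_*$ solves \eqref{Z}, with $\eps=0$, if and only if
\begin{equation}\label{ric}
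p\,\frac{dq}{dp}=\mathcal N(p,q):=(\bar\alpha(p)-1)q+\bar\sigma(p)-q^2 .
\end{equation}
This equation is singular at the center $p=0$. As in \cite{KOT}, a logarithmic variable removes the singularity. With $\eta=\log|y|^2$ we obtain
\begin{equation}\label{planar}
\frac{dp}{d\eta}=p(1-p),\qquad\frac{dq}{d\eta}=(1-p)\,\mathcal N(p,q).
\end{equation}

\begin{proposition}\label{hetero}
The system \eqref{planar} has a heteroclinic orbit from the saddle $(0,d)$ to an equilibrium on the line $p=1$. It is the graph of a smooth positive solution $q$ of \eqref{ric} on $[0,1]$.
\end{proposition}

\begin{proof}
Since $\mathcal N(0,q)=dq-q^2$, the point $(0,d)$ is an equilibrium with eigenvalues $1$ and $-d$. Its stable manifold lies on the $q$-axis. Its unstable manifold is thus locally a smooth graph $q=q(p)$, which solves \eqref{ric}.

On $[0,1]$ we have $\bar\alpha\ge2$ and $\bar\sigma\ge0$. Hence $\mathcal N>0$ for $q=\frac12$, while $\mathcal N<0$ for $q=q_+$ if $q_+>d$ is large. The graph cannot leave $[0,1]\times[\frac12,q_+]$ through the horizontal sides. As \eqref{ric} is regular for $p>0$, the graph extends smoothly to $p=1$.
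\end{proof}

The map $y\mapsto\xi=(1+|y|^2)y$ is a diffeomorphism of $\R^d$. We define the profiles
\begin{equation}\label{profiles}
R(\xi)=\frac1{(1+|y|^2)^{d-1}(1+3|y|^2)},\qquad V(\xi)=-y,\qquad\mathcal Z(\xi)=\frac{q(p)}{1+|y|^2}.
\end{equation}
With $L=b_1^{3/2}b_3^{-1/2}$, the solution just constructed reads
\begin{equation}\label{selfsim}
X_*=L\tau^{3/2}\xi,\qquad\rho_*=(b_1\tau)^{-d}R(\xi),\qquad v_*=L\tau^{1/2}V(\xi),\qquad Z_*=\tau^{-1}\mathcal Z(\xi).
\end{equation}

\section{Effect of diffusion on the high derivatives}\label{sechigh}

\subsection{Weights and a priori hypotheses}
We return to $\eps>0$. Let $\ell(t)$ be a positive $C^1$ function, to be chosen in section \ref{secmain}, and set
\[
\omega=\delta+t,\qquad\lambda=\ell(t)+r(a)^2,\qquad\nu=\eps^2\lambda^{2d-3}.
\]
The weight $1/\omega$ is the value of $\theta$ in uniform cooling, and $\lambda$ measures the distance to the singularity. In this section and the next we assume that, on an interval $[0,t_1]\subset[0,t_*)$,
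\begin{gather}
|\ell(0)-1|\le\eps,\qquad|\ell'+1|\le\eps,\qquad|F(0,t)-\ell I|+|\nabla F(0,t)|\le4\eps\ell,\tag{B0}\label{B0}\\
|\nabla^j(v-u_0)|\le\eps\lambda^{-n_j}\quad(0\le j\le4),\qquad(n_0,\dots,n_4)=(0,0,0,\tfrac14,\tfrac34),\tag{B1}\label{B1}\\
|\log(\omega\lambda Z)|\le M,\qquad|\nabla^j\log Z|\le M\omega\lambda^{-j/2}\quad(j=1,2).\tag{B2}\label{B2}
\end{gather}

The dependence of the constants matters. Those written $C$, or implied by $\asymp$, depend only on $d,\mu,\kappa,\gamma$ and the triple. The constants $C_M,c_M$ may also depend on $M$. The constants $C_k$ may depend in addition on $N$ and on the order of differentiation $k$. The number $\eps$ is chosen last, and none of the constants depends on $\eps$, $\delta$ or $t_1$.

By \eqref{B0} we have $t\le2$, $\ell\le2$ and $\omega,\lambda\le3$. Moreover $\ell\ge\frac14$ for $t\le\frac12$, and $\omega\ge\frac12$ for $t\ge\frac12$.

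\begin{lemma}\label{geom}
Assume \eqref{B0} and \eqref{B1}. For fixed $m\ge0$ and $0\le n<1$ with $m+n\ne1$,
\begin{equation}\label{int}
\int_0^t\frac{ds}{\lambda^m\ell^n}\le\frac{Ct}{\lambda^{(m+n-1)_+}},\qquad
\int_0^t\frac{ds}{\omega\lambda^m\ell^n}\le\frac{C\log(1/\delta)}{\lambda^{(m+n-1)_+}},\qquad
\int_0^t\frac{ds}{\omega\ell}\le C\log\frac1{\delta\ell}.
\end{equation}
Moreover, for all unit vectors $e$,
\begin{equation}\label{Fb}
e\cdot Fe\ge\lambda/C,\qquad|F|\le C\lambda,\qquad|\nabla F|\le C\omega\lambda^{1/2},\qquad|\nabla^2F|+|\nabla^3F|\le C\omega .
\end{equation}
In particular $|A|\le C/\lambda$ and $J\asymp\lambda^d$.
\end{lemma}

\begin{proof}
On $[0,\frac12]$ we have $\ell\asymp\lambda\asymp1$, and \eqref{int} is clear. For later times we have $\omega\asymp1$, and we use $\ell$ as the variable of integration. The integral $\int_\ell^2(s+r^2)^{-m}s^{-n}ds$ is bounded if $m+n<1$. If $m+n>1$, splitting at $s=\lambda$ bounds it by $C\lambda^{1-m-n}$. This gives \eqref{int}.

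Let $Y=X-a-tu_0$. By \eqref{init}, \eqref{B1} and \eqref{int},
\[
|\nabla^jY|\le C(\delta+\eps t),\qquad0\le j\le4 .
\]
Hence $|\nabla^jF|\le C\omega$ for $j=1,2,3$. Together with \eqref{B0} this gives $|\nabla F|\le C(\ell+r)$, and the last two bounds in \eqref{Fb} follow.

By \eqref{H} we have $\nabla^2Y(0,t)=\nabla F(0,t)$ and
\[
F(a,t)-F(0,t)=t\big(I+\nabla u_0(a)\big)+\nabla Y(a,t)-\nabla Y(0,t).
\]
Taylor's formula and \eqref{B0} yield
\[
\big|F-\ell I-t(I+\nabla u_0)\big|\le C\eps\ell+C(\delta+\eps t)r^2 .
\]
The first two bounds in \eqref{Fb} now follow from \eqref{H}, since $\ell+tr^2\asymp\lambda$.
\end{proof}

\subsection{Local rescaling}
Fix $t$ and $a_0$, and let $\lambda_0=\lambda(a_0,t)$. The function $\sqrt\lambda$ is $1$-Lipschitz in $a$. Therefore $\frac14\le\lambda/\lambda_0\le\frac94$ on the ball $|a-a_0|<\frac12\sqrt{\lambda_0}$. The change of variables \eqref{hat}, with $\omega=\omega(t)$, maps this ball to $\B=\{|\zeta|<\frac12\}$.

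Let $\hat U=(\hat F,\hat h,\hat P)$. We have $\theta=ZJ$ and $h=\log Z+(1-\gamma)\log J$. By \eqref{B1}, \eqref{B2} and \eqref{Fb}, the function $\hat U$ takes values in a compact subset of $\{\det\hat F>0\}$ that depends only on $M$, and
\begin{equation}\label{low}
|\nabla_\zeta\hat U|\le C_M\,\omega,\qquad|\nabla_\zeta^2\hat F|+|\nabla_\zeta^2\hat h|\le C_M\qquad\text{on }\B .
\end{equation}

\begin{lemma}\label{calc}
Let $f$ be smooth near a compact set $\mathcal K$, and let $U:\B\to\mathcal K$ be smooth with $|\nabla U|\le M'$. For $k\ge2$ and $\varsigma>0$,
\[
\|\nabla^kf(U)-f'(U)\nabla^kU\|_{L^2(\B)}\le C'\big(1+\|\nabla^{k-1}U\|_{L^2(\B)}\big)\le\varsigma\|\nabla^kU\|_{L^2(\B)}+C'' ,
\]
where $C'$ depends on $f,\mathcal K,M',k$, and $C''$ also depends on $\varsigma$.
\end{lemma}

\begin{proof}
The difference is a sum of terms $f^{(m)}(U)\prod_{i=1}^m\nabla^{j_i}(\nabla U)$, with $m\ge2$ and $\sum j_i=n:=k-m$. We use the Gagliardo--Nirenberg inequality \cite{Ni}
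\[
\|\nabla^jw\|_{L^{2n/j}}\le C\|w\|_{L^\infty}^{1-j/n}\|w\|_{H^n}^{j/n}.
\]
With H\"older's inequality, it bounds each term in $L^2$ by a multiple of $1+\|\nabla U\|_{H^{k-2}}$. Both claims follow by interpolation of intermediate derivatives.
\end{proof}

\subsection{A growth rate independent of the order}

\begin{proposition}\label{high}
There is $K>0$, depending on $M$ but not on $k$ or $N$, with the following property. Let $k\ge4$, and let $\eps$ be small in terms of $M$, $N$ and $k$. If \eqref{B0}--\eqref{B2} hold on $[0,t_1]$, then for all $a_0$ and all $t\le t_1$,
\[
\|\nabla_\zeta\hat U\|_{H^{k-2}(\B)}\le C_k(\delta\ell)^{-K}.
\]
\end{proposition}

\begin{proof}
{\it Step 1. The energy.} Using Euclidean norms of tensors, define
\begin{gather*}
\sv=\omega\lambda^{\frac{k-1}2}|\nabla^kv|,\qquad\sv_1=\omega\lambda^{\frac k2}|\nabla^{k+1}v|,\qquad\sff=\lambda^{\frac k2-1}|\nabla^kF|,\\
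\sh=\lambda^{\fr k2}|\nabla^kh|,\qquad\sh_1=\lambda^{\frac{k+1}2}|\nabla^{k+1}h| .
\end{gather*}
Fix $a_0$, let $\chi=e^{-|a-a_0|}$, and put
\[
E(t)=\int_{\R^d}\chi\,(\sv^2+\nu\sff^2+\nu\sh^2)\,da,\qquad d\mathfrak m=\frac{\chi\,da}{\omega\lambda}.
\]
The weights of the three terms in $E$ contain only positive powers of $\lambda$. Since $\ell'<0$, differentiating these powers in time gives nonpositive terms, which we discard. Each weight $W$ satisfies $|\nabla W|\le C_k\lambda^{-1/2}W$.

\medskip
{\it Step 2. Derivatives of the fluxes.} We claim that
\begin{equation}\label{lin}
\begin{aligned}
\big|\nabla^k\Pi-\mu J\theta\,S(\nabla^kP\,A)A^\top\big|&\le\omega^{-2}\lambda^{2d-3-\frac k2}\big(C_M(\sff+\sh)+\sr_1\big),\\
|\nabla^k\Phi|&\le\omega^{-1}\lambda^{-1-\frac k2}\big(C_M(\sv_1+\sff+\sh)+\sr_1\big),\\
\big|\nabla^kQ-\tfrac{2\kappa}dJ\theta AA^\top\nabla\nabla^kh\big|+|\nabla^{k-1}\Psi|&\le\omega^{-1}\lambda^{2d-3-\frac{k+1}2}\,\sr_2,
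\end{aligned}
\end{equation}
where, for every $\varsigma>0$,
\begin{equation}\label{rest}
\begin{aligned}
\int\nu\,\sr_1^2\dm&\le\varsigma\int\nu(\sv_1^2+\sff^2+\sh^2)\dm+C_{k,\varsigma}\int d\mathfrak m,\\
\int\nu^2\sr_2^2\dm&\le C_k\int\nu^2(1+\sff^2+\sh^2)\dm .
\end{aligned}
\end{equation}

The terms with $C_M$ are the linear parts $f'(U)\nabla^kU$ for $f=\Pi$ and $f=\Phi$. We bound them pointwise by \eqref{scal}, centered at the point considered. Only first derivatives of $\Pi$ and $\Phi$ enter, so these constants do not depend on $k$.

To estimate the remainders, cover $\R^d$ with bounded overlap by balls of the form described before \eqref{low}. This is possible by the Besicovitch theorem. On each ball we rescale and apply Lemma \ref{calc}, which \eqref{low} permits. For $\Pi$ and $\Phi$ we use its second bound, with $U=\hat U$. For $Q$ we use its first bound, with $U=(\hat F,\hat h,\nabla_\zeta\hat h)$. For $\Psi$ we use it at order $k-1$, with $U=(\hat F,\hat h,\nabla_\zeta\hat F,\nabla_\zeta\hat h)$. On each ball the weights vary by at most a factor $C_k$, and in the first line of \eqref{rest} this factor is absorbed by the choice of $\varsigma$ in the lemma. Summing over the balls gives \eqref{rest}.

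\medskip
{\it Step 3. Three inequalities.} From $F_t=\nabla v$ we get
\begin{equation}\label{e1}
\frac12\frac d{dt}\int\chi\nu\sff^2\,da\le\int\nu\,\sff\,\sv_1\dm .
\end{equation}

Next apply $\nabla^k$ to $v_t=\eps^2\dv\Pi$, multiply by $W\nabla^kv$ with $W=\chi\omega^2\lambda^{k-1}$, and integrate by parts. For each $k$-th derivative $w$ of $v$, the principal term is
\[
-\eps^2\mu\int W\theta\;S(G):G\;J\,da,\qquad G=\nabla_xw=(\nabla w)A .
\]
Since $d\ge2$,
\[
S(G):G\ge|G|^2+\tr(G^2)-(\tr G)^2=|G|^2+\dv_x\big(Gw-(\tr G)w\big).
\]
After summation over $w$, the term $|G|^2$ contributes at most $-c_M\int\nu\sv_1^2\dm$. We integrate the divergence by parts, using $J\,da=dx$ and $|\nabla_x(W\theta)|\le C_k\lambda^{-3/2}W\theta$. It contributes at most $C_k\int\nu\sv\sv_1\dm$. Taking into account \eqref{lin} and the time derivative of $\omega^2$, we find
\begin{multline}\label{e2}
\frac12\frac d{dt}\int\chi\sv^2da\le\int\Big[-c_M\nu\sv_1^2+C\sv^2+C_M\nu\sv_1(\sff+\sh+\sr_1)\\
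+C_k\nu\sv(\sv_1+\sff+\sh+\sr_1)\Big]\dm .
\end{multline}

Finally apply $\nabla^k$ to the equation for $h$, and multiply by $\chi\nu\lambda^k\nabla^kh$. We integrate by parts once in the terms containing $Q$ and $\Psi$. The matrix $J\theta AA^\top$ is comparable to $\omega^{-1}\lambda^{2d-3}I$, so \eqref{lin} gives
\begin{multline}\label{e3}
\frac12\frac d{dt}\int\chi\nu\sh^2da\le\int\Big[-c_M\nu^2\sh_1^2+C_M\nu\sh(\sv_1+\sff+\sh+\sr_1)\\
+C_k\nu^2(\sh_1+\sh)\sr_2+C_k\nu^2\sh\sh_1\Big]\dm .
\end{multline}

\medskip
{\it Step 4. Conclusion.} By Young's inequality, the terms in \eqref{e1}--\eqref{e3} that carry $C_k$ are bounded by
\[
\sv^2+\tfrac12c_M\nu^2\sh_1^2+C_k\nu^2(\sv_1^2+\sff^2+\sh^2+\sr_1^2+\sr_2^2).
\]
The other positive terms are bounded by
\[
\tfrac14c_M\nu\sv_1^2+C_M(\sv^2+\nu\sff^2+\nu\sh^2+\nu\sr_1^2).
\]
We insert \eqref{rest}. First choose $\varsigma$ small in terms of $M$. Then choose $\eps$ so small that all products $C_k\nu$ are small; recall that $\nu\le C\eps^2$. The terms in $\sv_1^2$ and $\sh_1^2$ are absorbed, and we are left with
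\[
\frac{dE}{dt}\le\int\big[C_M(\sv^2+\nu\sff^2+\nu\sh^2)+C_k\big]\dm\le\frac{C_ME+C_k}{\omega\ell}.
\]
Since $E(0)\le C_k$, Gronwall's inequality and \eqref{int} give $E\le C_k(\delta\ell)^{-C_M}$. On the ball centered at $a_0$ this means
\[
\|\nabla_\zeta^k\hat F\|_{L^2(\B)}^2+\|\nabla_\zeta^k\hat h\|_{L^2(\B)}^2+\|\nabla_\zeta^{k-1}\hat P\|_{L^2(\B)}^2\le C_k\,\eps^{-2}\lambda_0^{3-2d-d/2}\,(\delta\ell)^{-C_M}.
\]
The claim follows from $\eps^2\ge\delta$, $\lambda_0\ge\ell$ and \eqref{low}.
\end{proof}

\section{Collapse -- Part I}\label{seclow}

We now show that the terms of order $\eps^2$ are small along particle paths, and use this to improve \eqref{B1} and \eqref{B2}.

\begin{lemma}\label{force}
Let $\eps$ be small in terms of $M$ and $N$. If \eqref{B0}--\eqref{B2} hold, then
\begin{align}
|\nabla^jv_t|&\le\eps^{3/2}\,\omega^{-1}\lambda^{\frac{1-j}2}\ell^{-1/4},&&0\le j\le4,\label{f1}\\
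\eps^2|\nabla^jg|&\le\lambda^{-j/2}\ell^{-1/4},&&0\le j\le2 .\label{f2}
\end{align}
\end{lemma}

\begin{proof}
Let $\vartheta=4/(k-2-d/2)$. Since $K$ does not depend on $k$, we can fix $k$ so large that $0<5N(K+1)\vartheta\le\frac14$. We use the inequality $\|w\|_{C^4}\le C_k\|w\|_{L^\infty}^{1-\vartheta}\|w\|_{H^{k-2}}^\vartheta$ on $\B$, see \cite{Ni}. With \eqref{low}, Proposition \ref{high} and $\omega\ge\delta$, it gives
\[
\|\nabla_\zeta\hat U\|_{C^4(\B)}\le C_k\,\omega\,\Gamma,\qquad\Gamma:=(\delta\ell)^{-(K+1)\vartheta}\ge1 .
\]
Because $\delta\ge\eps^N$, we have $\Gamma^5\le C_k(\eps\ell)^{-1/4}$.

Consider $\nabla_\zeta^j\dv_\zeta\hat\Pi$ for $j\le4$, and $\nabla_\zeta^j(\dv_\zeta\hat Q+\hat\Psi)$ for $j\le2$. Each is a sum of terms consisting of a smooth function of $\hat U$ times between one and five derivatives of $\hat U$, of orders between one and five. Each is therefore bounded by $C_k\omega\Gamma^5$. By \eqref{scal},
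\[
|\nabla^j\dv\Pi|\le C_k\,\omega^{-1}\lambda^{2d-3-\frac{j+1}2}(\eps\ell)^{-1/4},\qquad
|\nabla^jg|\le C_k\,\lambda^{2d-4-\frac j2}(\eps\ell)^{-1/4}.
\]
The lemma follows because $d\ge2$, $\lambda\le3$ and $C_k\eps^{1/4}\le1$ for small $\eps$.
\end{proof}

\begin{proposition}\label{improve}
There is $M$, independent of $N$, such that the following holds for small $\eps$. If \eqref{B0}--\eqref{B2} hold on $[0,t_1]$, then \eqref{B1} and \eqref{B2} hold there with their right-hand sides halved. The halved bounds hold at $t=0$ whenever $|\ell(0)-1|\le\eps$.
\end{proposition}

\begin{proof}
The statement at $t=0$ follows from \eqref{corr}, \eqref{init} and the form of the data, provided $M$ is large.

\medskip
{\it Step 1. The velocity.} Integrating \eqref{f1} by means of \eqref{int}, we get
\[
|\nabla^j(v-u_0)|\le C\eps^{5/4}+C\eps^{3/2}\log(1/\delta)\,\lambda^{-n_j}\le\tfrac12\eps\lambda^{-n_j}.
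\]
Here we used $\log(1/\delta)\le N\log(1/\eps)$.

\medskip
{\it Step 2. The size of $Z$.} By \eqref{B1} and \eqref{Fb},
\begin{equation}\label{coef}
|\nabla^j\alpha|\le C\lambda^{-1-j/2},\qquad|\nabla^j\sigma|\le C\lambda^{-2-j/2},\qquad0\le j\le2 .
\end{equation}
By \eqref{f2}, the function $\bar g=\int_0^t\eps^2g\,ds$ satisfies $|\bar g|\le C$. None of these constants involves $M$.

Since $\sigma\ge0$, equation \eqref{Z} implies
\[
\big(J^{-1-1/d}e^{\bar g}Z^{-1}\big)_t\le J^{-1-1/d}e^{\bar g}.
\]
Initially $Z^{-1}\le C\delta$. From $J\asymp\lambda^d$ and \eqref{int} we obtain
\begin{equation}\label{Zlow}
Z^{-1}\le C\lambda^{d+1}(\delta+t\lambda^{-d})\le C\omega\lambda .
\end{equation}
Consequently $|\alpha|+\sigma/Z\le C/\lambda$. The function $\psi=e^{\bar g}/(\omega\lambda Z)$ then satisfies
\[
\psi_t=\frac{e^{\bar g}}{\omega\lambda}-\psi\Big(\alpha+\frac\sigma Z+\frac1\omega+\frac{\ell'}\lambda\Big)\ge\frac{C^{-1}-C\psi}{\omega\lambda}.
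\]
Hence $\psi$ stays above a positive constant. Together with \eqref{Zlow}, this gives $|\log(\omega\lambda Z)|\le C$.

\medskip
{\it Step 3. The derivatives of $Z$.} Let $z=\log Z$ and $\beta=Z+\sigma/Z>0$. Differentiating \eqref{Z} gives
\[
(\partial_t+\beta)\nabla z=\nabla\alpha+Z^{-1}\nabla\sigma+\eps^2\nabla g .
\]
The right-hand side is bounded by $C\lambda^{-3/2}+\lambda^{-1/2}\ell^{-1/4}$, and $|\nabla z|\le C\delta$ initially. As $\beta>0$, \eqref{int} yields $|\nabla z|\le C\omega\lambda^{-1/2}$. Differentiating again, with subscripts denoting derivatives in $a$,
\[
(\partial_t+\beta)z_{ij}=\alpha_{ij}+Z^{-1}(\sigma_{ij}-\sigma_iz_j-\sigma_jz_i)+(\sigma/Z-Z)z_iz_j+\eps^2g_{ij}.
\]
The right-hand side is now bounded by $C\lambda^{-2}+\lambda^{-1}\ell^{-1/4}$, so that $|\nabla^2z|\le C\omega\lambda^{-1}$. The constants in Steps 2 and 3 do not depend on $M$, and we take $M$ larger than twice each of them.
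\end{proof}

From now on $M$ is fixed. By \eqref{B1}, \eqref{B2} and \eqref{Fb}, the Eulerian $W^{2,\infty}$ norm of $(\log\rho,v,h)$ is bounded in terms of $\delta$ and $\inf\ell$. Proposition \ref{local} therefore gives the following criterion:
\begin{equation}\label{cont}
\text{if \eqref{B0}--\eqref{B2} hold on $[0,t_2)$ and $\inf_{[0,t_2)}\ell>0$, then $t_2<t_*$.}
\end{equation}

\section{Collapse -- Part II}\label{secmain}

We state the main result in the original variables of \eqref{gas}.

\begin{theorem}\label{main}
Let $d\ge2$, $\mu,\kappa>0$, $\gamma\in\R$ and $N\ge2$, and let $(\rho_1,u_0,\theta_1)$ be admissible. There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$ and $\eps^N\le\delta\le\eps^2$. If the triple is symmetric, let $u_1=0$. Otherwise, let $u_1$ be a suitable function of the form \eqref{corr}. Then the solution of \eqref{gas}, \eqref{data} on $\eps^{-1}\Omega$ has these properties.
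\begin{itemize}
\item[(i)] Its lifespan $t_*$ is finite, and $|\delta t_*-1|\le C\eps$.
\item[(ii)] There is a particle path $x_*(t)$, equal to $0$ in the symmetric case, such that for all $x$ and all $t<t_*$,
\[
\rho\asymp\Lambda^{-d},\qquad\sqrt T\asymp\frac{\Lambda^{d-1}}{1+t},\qquad|v|\le C\,\frac\delta\eps,\qquad|\nabla v|\le C\,\frac\delta\Lambda,
\]
where $\Lambda=\delta(t_*-t)+r\big(\eps(x-x_*(t))\big)^{2/3}$. In particular, the density blows up at exactly one point.
\item[(iii)] If the triple is radial, there are constants $A_*,L_*>0$ such that, with $\tau=t_*-t$ and $\xi=x/(L_*\tau^{3/2})$,
\[
\rho=\frac{A_*}{\tau^d}R(\xi)\,(1+o(1)),\qquad v=L_*\tau^{1/2}V(\xi)\,(1+o(1)),\qquad\rho\sqrt T=\frac{\mathcal Z(\xi)}\tau\,(1+o(1))
\]
as $(x,t)\to(0,t_*)$, uniformly in $\xi$. The profiles are those of \eqref{profiles}.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}\rm
(i) Take the triple \eqref{example} on $\R^d$ and $\delta=\eps^N$. The data are $\rho=T=1$ together with a velocity in $C_c^\infty$, and $\|v\|_{H^s}\le C_s\eps^{N-1-d/2}$. For $N>1+d/2$ this tends to zero with $\eps$. Thus every $H^s$ neighborhood of the uniform state contains data that collapse.

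(ii) The proof shows that $\eps_0$ depends on the triple only through $c_0$, the size of the supports and finitely many derivatives. Suppose $\eps^N<\delta<\eps^2$. Then the collapse of a symmetric solution persists under small, smooth, symmetric changes of all three fields, supported in a fixed ball (or preserving the mass, on the torus). The normalization $\nabla u_0(0)=-I$ is restored by a small change of $\delta$.

(iii) The pressure $\rho T$ is comparable to $\Lambda^{d-2}(1+t)^{-2}$. It stays bounded while the density diverges.
\end{remark}

\begin{proof}
We work in the scaled variables.

\medskip
{\it Step 1. Symmetric data.} By uniqueness, the solution keeps the symmetry of the data. Hence $X$ is odd in $a$, and $F(0,t)$ commutes with all signed permutation matrices. It follows that $\nabla F(0,t)=0$ and $F(0,t)=\ell(t)I$ for a positive function $\ell$, which we use in the weights. Since $\nabla v(0,t)=\ell'I$, condition \eqref{B0} is a consequence of \eqref{B1} and \eqref{init}.

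The quantities in \eqref{B1} and \eqref{B2} are continuous in time. By Proposition \ref{improve}, the three hypotheses therefore hold on all of $[0,t_*)$. As $\ell>0$ and $|\ell'+1|\le\eps$, the time $t_*$ is finite. By \eqref{cont}, $\ell(t)\to0$ as $t\to t_*$. Thus $|t_*-1|\le C\eps$ and $\ell\asymp t_*-t$.

\medskip
{\it Step 2. General data.} We now take $\ell=1-t$ and define
\[
\mathcal M(t)=\big(F+\ell\nabla v,\ \nabla F+\ell\nabla^2v\big)(0,t),\qquad
\mathcal R(t)=3\eps^{3/2}\int_t^1\frac{(1-s)^{1/4}}{\delta+s}\,ds .
\]
For small $\eps$ we have $\mathcal R\le\eps^{5/4}\ell$. By \eqref{H} and \eqref{init}, the map $\pi\mapsto\mathcal M(0)$ is affine. It differs by $O(\delta)$ from the linear bijection $\pi\mapsto(\nabla\pi(0),\nabla^2\pi(0))$. We may therefore parametrize $\pi$ by $\mathcal M(0)$ in the closed ball of radius $\mathcal R(0)$, and these $\pi$ satisfy \eqref{corr}.

Let $t_e\le\min\{1,t_*\}$ be the supremum of the times up to which $|\mathcal M|\le\mathcal R$. This inequality and \eqref{B1} imply \eqref{B0}, because
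\[
\big(F-\ell I,\ \nabla F\big)(0,t)=\mathcal M-\ell\big(\nabla(v-u_0),\ \nabla^2(v-u_0)\big)(0,t).
\]
As in Step 1, \eqref{B0}--\eqref{B2} then hold on $[0,t_e)$. If $t_e<1$, then \eqref{cont} gives $t_e<t_*$, and so $|\mathcal M(t_e)|=\mathcal R(t_e)$. On $[0,t_e]$, the estimate \eqref{f1} gives
\[
|\mathcal M'|=\ell\,\big|(\nabla v_t,\nabla^2v_t)(0,t)\big|\le2\eps^{3/2}\omega^{-1}\ell^{1/4}<-\mathcal R'.
\]
Hence $|\mathcal M|-\mathcal R$ vanishes only at $t_e$, and its derivative there is positive.

Suppose that $t_e<1$ for every parameter. By this transversality and Proposition \ref{local}, $t_e$ depends continuously on $\mathcal M(0)$, and it vanishes on the boundary sphere. Then $\mathcal M(0)\mapsto\mathcal R(0)\mathcal M(t_e)/\mathcal R(t_e)$ retracts the ball onto its boundary, which is impossible. So $t_e=1$ for some $\pi$, and we choose it. For this solution $\rho(0,t)\asymp(1-t)^{-d}$, so $t_*=1$. This completes the proof of (i).

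\medskip
{\it Step 3. The bounds in \rm(ii).} In both cases, \eqref{B1}, \eqref{B2} and \eqref{Fb} give
\[
\rho\asymp\lambda^{-d},\qquad\theta=ZJ\asymp\lambda^{d-1}/\omega,\qquad|v|\le C,\qquad|\nabla_xv|\le C/\lambda .
\]
It remains to express $\lambda$ in terms of position. Integrating $e\cdot Fe\ge\lambda/C$ along the ray from $0$ to $a$ gives $|X(a,t)-X(0,t)|\ge r\lambda/C$. On the torus this also applies to every lattice translate of $a$. For $|a|\le1$ we have in addition $|X(a,t)-X(0,t)|\le Cr\lambda$. Hence $r\big(X(a,t)-X(0,t)\big)\asymp r(a)\lambda$. Since $r^2\le(r\lambda)^{2/3}\le\lambda$, we conclude that
\[
\lambda\asymp(t_*-t)+r\big(X(a,t)-X(0,t)\big)^{2/3}.
\]
Returning to the original variables gives (ii).

\medskip
{\it Step 4. The radial profile.} Let $t\ge\frac12$, $|a|\le1$ and $\tau=t_*-t$. By \eqref{f1} we have $|\ell''|\le C\tau^{-1/4}$. So $b_1=-\lim_{t\to t_*}\ell'$ exists, and $|\ell'+b_1|\le C\tau^{3/4}$. By \eqref{B1} we have $|\partial_t\nabla^3X(0,t)|\le C\tau^{-1/4}$, so $\nabla^3X(0,t)$ converges with error $O(\tau^{3/4})$. By symmetry, the limiting cubic term of $X$ is $b_3|a|^2a$ for some $b_3$.

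The derivatives $\nabla^4X$ and $\nabla^2v$ are bounded. Taylor's formula gives, in the notation of section \ref{secaux},
\begin{equation}\label{approx}
F=F_*+O(\lambda^{3/2}),\qquad\nabla v=-b_1I+O(\lambda^{1/2}).
\end{equation}
The lower bound in \eqref{Fb} shows that $b_3>0$, and so $\lambda\asymp\lambda_*$. It follows that
\[
\alpha-\alpha_*=O(\lambda^{-1/2}),\qquad\sigma-\sigma_*=O(\lambda^{-3/2}).
\]

Let $\phi=\log(Z/Z_*)$, where $Z_*=q(p)/\lambda_*$ is given by Proposition \ref{hetero}. Subtracting the equations for $Z$ and $Z_*$,
\[
\phi_t+\Big[Z-Z_*+\sigma_*\Big(\frac1{Z_*}-\frac1Z\Big)\Big]=\alpha-\alpha_*+\frac{\sigma-\sigma_*}Z+\eps^2g=O(\tau^{-1/2}).
\]
The bracket has the sign of $\phi$. Its modulus is at least $\min\{Z,Z_*\}|\phi|\ge c_1|\phi|/\lambda_*$, for some $c_1\in(0,\frac14]$. Therefore
\[
\big(\lambda_*^{-c_1}|\phi|\big)_t\le C\tau^{-1/2-c_1}.
\]
The right-hand side is integrable, and so $|\phi|\le C\lambda^{c_1}$.

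By \eqref{approx} and radial symmetry, $X$, $v$ and $\rho$ equal $X_*$, $v_*$ and $\rho_*$ up to scalar factors $1+O(\lambda^{1/2})$. The logarithms of $R$, $|V|$ and $\mathcal Z$ have bounded derivatives with respect to $\log|\xi|$. We may thus evaluate the profiles in \eqref{selfsim} at $X/(L\tau^{3/2})$ instead of $X_*/(L\tau^{3/2})$, at the cost of another such factor. By Step 3, $\lambda\to0$ as $(x,t)\to(0,t_*)$. The return to the original variables changes only the two constants in \eqref{selfsim}, and (iii) follows.
\end{proof}

\section{Summary -- Conclusions}

In two or more dimensions, viscosity and heat conduction do not keep the density of a cooling granular gas finite. A weak, long-wave compression survives while the thermal motion dies out, and the gas then focuses by inertia. Diffusion limits the growth of short waves to a rate of the order of the collision frequency, but it is too weak to alter the collapse. For radial flows the temperature near the singularity is selected by the heteroclinic orbit of \eqref{planar}, and it depends on neither $\kappa$ nor $\gamma$.

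The result has limits. Without symmetry we adjust finitely many parameters, so we do not show that generic data collapse. The wavelength of our data grows as their amplitude decreases, so arbitrarily small perturbations in a fixed box are not covered. We prove nothing for $d=1$, where the exponent $2d-3$ is negative. Finally, the theorem concerns the dilute equations \eqref{gas}, which cease to describe a real gas as the density approaches close packing.

\end{document}
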